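# The Symmetry Groups of Free and Traffic Independence: Converses to the Theorems of Voiculescu and Male

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjugation by a Haar unitary matrix makes large deterministic matrices asymptotically free, and conjugation by a uniform permutation matrix makes them asymptotically traffic independent. We prove that these properties characterize the groups involved.

We first consider an arbitrary sequence of closed subgroups of the unitary groups. Its Haar elements $U$ are asymptotically liberating, in the sense of Anderson and Farrell, if and only if its restriction to an invariant subspace of bounded codimension contains the special orthogonal or the symplectic group. In particular no sequence of finite groups is liberating in this sense. If one only asks that the limiting spectrum of $A+UBU^*$ be determined by those of $A$ and $B$, the same conclusion holds with codimension $o(N)$, with the possible exception of the Suzuki and Ree groups.

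We then consider permutation groups. A sequence of transitive groups satisfies the asymptotic traffic independence theorem if and only if it eventually contains the alternating group. The proofs use the classification of finite simple groups and, for groups of Lie type, the Hales–Jewett theorem.

## Introduction

### Presentation of the Article

Voiculescu's theorem [Vo] says that two large matrices become free when one of them is conjugated by a Haar unitary matrix. Collins and Śniady [CS] prove the analogue for the orthogonal and symplectic groups. For the symmetric group, the spectra of the two matrices no longer determine their joint distribution. Male [Ma] shows that the correct data are then the traffic distributions, and that the correct rule is traffic independence. Au, Cébron, Dahlqvist, Gabriel and Male [ACDGM] describe its effect on spectra by freeness over the diagonal. Each of these theorems derives a notion of independence from a group of symmetries.

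How much symmetry is necessary? Anderson and Farrell [AF] ask which random unitary matrices make all deterministic matrices asymptotically free. They construct examples from signed permutations and Hadamard matrices, which use little randomness but are not Haar distributed on a group. One could expect many groups to work as well, since independent Haar elements are asymptotically free *from each other* in many groups and representations [Ni, CGM]. Individual failures are known, for instance for the Clifford group [VW], but we know of no general necessary condition.

In this article we answer the question of Anderson and Farrell for all compact groups: only the unitary, orthogonal and symplectic groups are liberating, up to evident modifications (Theorem 1.1). We also prove the converse of Male's theorem: among transitive permutation groups, only the alternating and symmetric groups produce traffic independence (Theorem 1.4).

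It is not necessary to prescribe the limiting rule. For permutation groups it suffices that the marginal traffic distributions determine the joint one. For subgroups of the unitary group it suffices that the spectra of two Hermitian matrices determine the spectrum of their sum (Theorem 1.2). This last statement assumes no rate of convergence, and it leaves three families of finite simple groups undecided, those of Suzuki and Ree. Theorems 1.1 and 1.4 have no exception.

The closest earlier results are Larsen's alternative [Ka] and the eighth moment theorem of Guralnick and Tiep [GT], see also [BNRT]. They recognize the classical groups from the exact dimensions of spaces of tensor invariants. Our hypotheses are asymptotic, involve one normalized trace, and do not bound these dimensions. We borrow from these works the reduction to simple groups by Clifford theory and the use of the Casimir operator. The main task is then to construct, in every representation of every simple group, matrices that a random conjugation fails to make free.

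For classical groups over a fixed finite field, two conjugate root elements generate a group of bounded order. This is a mixed identity, and it is enough for our purpose. Over large fields such identities need not exist [BST]. There we use multiplicative characters of a root subgroup. By the Hales–Jewett theorem, the resulting unitary matrices almost commute with their random conjugates on a positive proportion of an orthonormal basis. This creates spectrum beyond the edge predicted by freeness.

Chapter 1 contains the statements. Chapter 2 gives two criteria that rule out freeness, and Chapter 3 applies them to the simple groups. The theorems on free independence are proved in Chapter 4, and those on traffic independence in Chapter 5.

### Notations and Preliminaries

All objects depend on a size $N$, which runs through a sequence tending to infinity and is usually omitted. We write $\mathcal U_N,\mathcal S_N,\mathcal A_N$ for the unitary, symmetric and alternating groups, and identify permutations with their matrices. Throughout, $G=G_N$ is a closed subgroup of $\mathcal U_N$ and $U$ is Haar distributed on $G$.

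We set $\mathrm{tr}=\frac1N\mathrm{Tr}$, $\|A\|_2^2=\mathrm{tr}(A^*A)$ and $B^g=gBg^{-1}$. The diagonal part of $A$ is $\Delta(A)$, and its empirical spectral distribution is $\mu_A$. A family of matrices is *bounded* if the operator norms are bounded in $N$. Families are finite, and matrices are deterministic unless stated otherwise.

A *test graph* $T$ is a finite connected directed multigraph whose edges $e$ carry matrices $A_e$ of a given family, or their adjoints. Its normalized trace is
$$\tau[T]=\frac1N\sum_{\phi:\,\mathrm{vertices}\to[N]}\ \prod_{e=(v,w)}A_e\big(\phi(w),\phi(v)\big).$$
A family of random matrices *converges in traffic distribution* if $\mathbb E\,\tau[T]$ converges for every $T$. Traffic independence [Ma, Chapter 2] is a formula for a joint limit in terms of the marginal limits. We do not need its explicit form.

**Definition 0.1 (Three kinds of groups).**

1. $G$ is *classical of codimension $r$* if it preserves a subspace $E$ of codimension $r$ such that, in some orthonormal basis of $E$, the group $G|_E$ contains the special orthogonal group or the compact symplectic group. This includes the case where $G|_E$ contains $SU(E)$.
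2. $G$ is *of Suzuki–Ree type of codimension $r$* if it preserves a subspace $E$ of codimension $r$ such that $G|_E$ has an irreducible normal subgroup isomorphic to ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$.
3. $G\subset\mathcal S_N$ is *alternating of codimension $r$* if it induces the alternating or the symmetric group on an orbit of size $N-r$.

When the codimension is not mentioned, it is zero.

We use the classification of finite simple groups, and the standard description of their covers and automorphisms [GLS]. Since $N\to\infty$, finitely many groups can always be discarded. We also use the following two results.

**Gluck's bound** [Gl1, Gl2]. There is an absolute constant $C$ with the following property. If $L$ is a quasisimple group of Lie type over $\mathbb F_q$, $\zeta$ is a nontrivial irreducible character of $L$, and $x\in L$ is not central, then
$$|\zeta(x)|\le\min\big(19/20,\ Cq^{-1/2}\big)\,\zeta(1).$$

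**The Hales–Jewett theorem** [HJ]. For every finite set $\Lambda$ and every integer $r$, there is $n$ such that each coloring of $\Lambda^n$ with $r$ colors has a monochromatic *line*. A line is obtained by letting a nonempty set of coordinates take a common variable value in $\Lambda$, the other coordinates being fixed.

## Chapter 1. Statement of the Main Theorems and Applications

### 1.1. The groups of free independence

We consider alternating words
$$W(g)=A_1B_1^g\cdots A_kB_k^g.\tag{1.1}$$
Let $\delta_k(G)$ be the supremum of $|\mathbb E\,\mathrm{tr}\,W(U)|$ over all contractions $A_i,B_i$ of trace zero. If $\delta_k(G)\to0$ for every $k$, then $\mathbf A$ and $\mathbf B^U$ are asymptotically free for all bounded families $\mathbf A,\mathbf B$ converging in $^*$-distribution. The pair $(I,U)$ is *asymptotically liberating* in the sense of [AF] exactly when $\delta_k(G)=O(1/N)$ for every $k$.

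**Theorem 1.1 (Converse of the asymptotic freeness theorem).** *Let $N^{-1}\le\varepsilon_N=o(N^{-2/3})$. The following are equivalent.*

1. *$\delta_k(G)=O(\varepsilon_N)$ for every $k$.*
2. *For large $N$, the group $G$ is classical of codimension $O(N\varepsilon_N)$.*

*In particular, $(I,U)$ is asymptotically liberating if and only if $G$ is eventually classical of bounded codimension.*

Most of this theorem follows from a much weaker hypothesis.

**Theorem 1.2 (Spectrum of a sum).** *Consider the following properties. In (a) and (b), $A$ and $B$ range over bounded Hermitian matrices such that $\mu_A$ and $\mu_B$ have weak limits $\mu$ and $\nu$.*

- *(a) $\mathbb E\,\mu_{A+B^U}$ converges weakly to a limit that depends only on $(\mu,\nu)$.*
- *(b) $\mathbb E\,\mu_{A+B^U}$ converges weakly to $\mu\boxplus\nu$.*
- *(c) $\delta_k(G)\to0$ for every $k$.*
- *(d) For large $N$, the group $G$ is classical of codimension $o(N)$.*

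*Then (d) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Leftrightarrow$ (a). Conversely, (a) implies that for large $N$ the group $G$ is either classical or of Suzuki–Ree type, of codimension $o(N)$. Hence the four properties are equivalent if no Suzuki or Ree group is a composition factor of the component group $G/G^0$.*

We do not know whether groups of Suzuki–Ree type can satisfy (a). For all the other groups, a fixed number of moments detects a defect of fixed size.

**Corollary 1.3 (Gap).** *There are absolute constants $k_*,N_*$ and $c>0$ with the following property. If $N\ge N_*$ and $G\subset\mathcal U_N$ is irreducible, not classical and not of Suzuki–Ree type, then*
$$\Big|\mathbb E\,\mathrm{tr}(A+B^U)^k-\int t^k\,d(\mu_A\boxplus\mu_B)\Big|\ge c$$
*for some Hermitian contractions $A,B$ and some $k\le k_*$.*

### 1.2. The groups of traffic independence

**Theorem 1.4 (Converse of the asymptotic traffic independence theorem).** *Let $G\subset\mathcal S_N$. Consider the following properties, where $\mathbf A$ and $\mathbf B$ range over bounded families converging in traffic distribution.*

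- *(a) $(\mathbf A,\mathbf B^U)$ converges in traffic distribution to a limit that depends only on the two marginal limits.*
- *(b) $\mathbf A$ and $\mathbf B^U$ are asymptotically traffic independent.*
- *(c) $G\supset\mathcal A_N$ for large $N$.*

*If the groups are transitive, the three properties are equivalent. In general (c) $\Rightarrow$ (b) $\Rightarrow$ (a), and (a) implies that for large $N$ the group $G$ is alternating of codimension $o(N)$.*

There is also a version that involves only $^*$-distributions. Let $V$ be uniform on $\mathcal S_N$. Let $d_k(G)$ be the supremum of $|\mathbb E\,\mathrm{tr}\,W(U)-\mathbb E\,\mathrm{tr}\,W(V)|$ over all contractions $A_i,B_i$ in (1.1).

**Theorem 1.5 (Joint $^*$-distributions).** *Let $G\subset\mathcal S_N$ have no Suzuki or Ree composition factor. Then $d_k(G)\to0$ for every $k$ if and only if, for large $N$, the group $G$ is alternating of codimension $o(N)$.*

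## Chapter 2. Two Criteria of Lack of Free Independence

### 2.1. Uniform form of the addition rule

For Hermitian $A,B$, set
$$D_k(A,B)=\mathrm{tr}(A+B)^k-\int t^k\,d(\mu_A\boxplus\mu_B).$$
We work with the following property.

**(S)** For every $k$, $\ \mathbb E\,D_k(A,B^U)\to0$ uniformly over Hermitian contractions $A,B$.

Property (S) is preserved when we extract a subsequence or adjoin the group $\mathbb T$ of unitary scalars to $G$. It is also preserved by restriction to an invariant subspace of codimension $o(N)$, as one sees by extending matrices by zero.

**Lemma 2.1.** *Properties (a) and (b) of Theorem 1.2 are equivalent to (S).*

*Proof.* The moments of $\mu\boxplus\nu$ are polynomials in those of $\mu$ and $\nu$. Hence (S) $\Rightarrow$ (b) $\Rightarrow$ (a).

Assume (a). We may replace $B$ by $B^v$ for any sequence of unitary matrices $v$, so each moment of $\mathbb E\,\mu_{A+B^{Uv}}$ converges to the same limit, uniformly in $v$. Integrate over a Haar unitary $v$. Since $Uv$ is then Haar unitary, Voiculescu's theorem gives (b).

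If (S) fails, take a subsequence of offending pairs whose spectral distributions converge. Fill in the missing sizes with diagonal matrices having the same limits. This contradicts (b). ∎

### 2.2. Atoms

**Lemma 2.2 (First criterion).** *Assume (S). Let $P,Q$ be orthogonal projections with normalized traces in $[c,1/2]$, for a fixed $c>0$. Let $f$ be a fixed nonzero polynomial and let $\eta_N\to0$. Then*
$$\mathbb P\big(\|f(P+Q^U)\|_2\le\eta_N\big)\to0\qquad\text{and}\qquad\mathbb P\big(\|PQ^U-Q^UP\|_2\le\eta_N\big)\to0.$$

*Proof.* Suppose that along a subsequence the first probability tends to $\theta>0$ and the two traces converge. Let $\gamma>0$ be the smaller of the two limits. Let $F$ consist of $0$, $1$ and the real zeros of $f$.

By intersecting the eigenspaces of one projection with the kernel of the other, we see that $\mu_{P+Q^U}(\{0,1\})\ge1-2\gamma-o(1)$ always. On the event considered, $\mu_{P+Q^U}$ gives mass $1-o(1)$ to each closed neighborhood of $F$. So the limit of $\mathbb E\,\mu_{P+Q^U}$ gives the finite set $F$ a mass at least $1-2\gamma+2\gamma\theta$.

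By (S), this limit is the free convolution of two Bernoulli laws with parameters $\gamma\le\gamma'\le1/2$. Its atoms have masses $1-\gamma-\gamma'$ at $0$ and $\gamma'-\gamma$ at $1$ [NS], with total mass $1-2\gamma$. This is a contradiction.

For the second assertion take $f(t)=t(t-1)(t-2)$. For any two projections, $f(P+Q)=(P-Q)(QP-PQ)$. ∎

### 2.3. Mass beyond the edge

Fix once and for all an integer $k_0$ such that $\binom{2k_0}{k_0}^2\ge4\,(7/2)^{2k_0}$.

**Definition 2.3 (Flat vectors).** Let $a,b$ be unitary matrices. A word of length $2k_0$ in $a^{\pm1},b^{\pm1}$ is *balanced* if the total exponents of $a$ and of $b$ are both zero. A unit vector $\xi$ is *flat* if $\|w\xi-\xi\|\le1/2$ for every balanced word $w$. We denote by $\kappa(a,b)$ the largest size of an orthonormal family of flat vectors, divided by $N$.

For $z,z'\in\mathbb T$, put $H_{z,z'}(a,b)=za+\bar za^*+z'b+\bar z'b^*$. If $a,b$ are free Haar unitaries, its law is Kesten's measure, which is supported on $[-2\sqrt3,2\sqrt3]$ [Ke]. Note that $2\sqrt3<7/2$.

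**Lemma 2.4 (Second criterion).** *Let $a,b$ be unitary matrices. Suppose that for all $z,z'$ the mean spectral distribution of $H_{z,z'}(a,b^U)$ tends to Kesten's measure. Then $\mathbb E\,\kappa(a,b^U)\to0$. The hypothesis holds under (S) if $\mathrm{tr}\,a^j\to0$ and $\mathrm{tr}\,b^j\to0$ for all $j\neq0$.*

*Proof.* Let $z,z'$ be independent and uniform, and write $H=H_{z,z'}(a,b^U)$. Averaging $H^{2k_0}$ over $z,z'$ leaves the sum of the balanced words. There are $\binom{2k_0}{k_0}^2$ of them, so a flat vector $\xi$ satisfies
$$\mathbb E_{z,z'}\langle H^{2k_0}\xi,\xi\rangle\ge2\,(7/2)^{2k_0}.$$
On $[-4,4]$ we have $t^{2k_0}\le(7/2)^{2k_0}+4^{2k_0}\mathbf 1_{|t|\ge7/2}$. Summing over an orthonormal family of flat vectors gives
$$\mathbb E_{z,z'}\,\mu_H\{|t|\ge7/2\}\ge(7/8)^{2k_0}\,\kappa(a,b^U).$$
The expectation of the left side tends to zero by dominated convergence. The last assertion holds because Kesten's measure is the free convolution of two arcsine laws. ∎

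## Chapter 3. The Case of the Simple Groups

In this chapter $L$ is a normal subgroup of $G$. The matrix $U$ is still Haar distributed on $G$, so it may act on $L$ by an outer automorphism.

### 3.1. Compact Lie groups

**Proposition 3.1.** *Assume (S). If $L$ is compact, connected and irreducible, with simple Lie algebra, then $G$ is classical for large $N$.*

*Proof.* Let $(iX_j)_j$ be a basis of the Lie algebra, orthonormal for a multiple of the trace form. Choose the multiple so that $\sum_jX_j^2=I$. Let $\lambda$ be the highest weight, $c_\lambda=(\lambda,\lambda+2\rho)$ the Casimir eigenvalue, and $c_{\rm ad}$ that of the adjoint representation. For $Y$ in the span of the $X_j$ we have $\sum_j[X_j,[X_j,Y]]=(c_{\rm ad}/c_\lambda)Y$. Equivalently,
$$\sum_jX_jYX_j=\Big(1-\frac{c_{\rm ad}}{2c_\lambda}\Big)Y.$$

Let $X=\sum_j\gamma_jX_j$ with independent standard Gaussian coefficients, and let $Y$ be an independent copy. These matrices have trace zero, and their law is invariant under conjugation by $G$. Expanding the fourth moments gives
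$$\mathbb E\,D_4(X,Y^U)=2\,\mathbb E\,\mathrm{tr}(XYXY)=2-c_{\rm ad}/c_\lambda.$$
The noncommutative Khintchine inequality [Bu] gives $\mathbb E\,\mathrm{tr}X^8\le105$. By Hölder's inequality, replacing $X$ by $X\mathbf 1_{|X|\le R}$, and $Y$ likewise, changes the left side by $O(1/R)$ uniformly in $N$. Property (S) applies to the truncated matrices. Therefore $c_\lambda/c_{\rm ad}\to1/2$.

If the rank were bounded along a subsequence, then $c_\lambda/c_{\rm ad}$ would tend to infinity with $N$. So the Lie algebra is $\mathfrak{su}_n$, $\mathfrak{so}_n$ or $\mathfrak{sp}_n$, where the matrix size $n$ tends to infinity. For the $j$-th fundamental weight, the ratio $c_\lambda/c_{\rm ad}$ is respectively
$$\frac{j(n-j)(n+1)}{2n^2},\qquad\frac{j(n-j)}{2(n-2)},\qquad\frac{j(n+2-j)}{2(n+2)},$$
except for the spin weights, where it is $\frac{n(n-1)}{16(n-2)}$. The ratio is thus $1/2+o(1)$ for the defining representation and its dual, and at least $1-o(1)$ for the other fundamental weights. Moreover $c_{\lambda+\lambda'}\ge c_\lambda+c_{\lambda'}$ for dominant weights. Hence for large $N$ the representation is the defining one or its dual. ∎

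### 3.2. Alternating groups

**Proposition 3.2.** *If $L$ is irreducible and isomorphic to $\mathcal A_n$ or to its double cover, then (S) fails.*

*Proof.* Assume (S). We have $n\to\infty$, and $G$ acts on $L/Z(L)$ through $\mathcal A_n$ or $\mathcal S_n$. Each 3-cycle has a unique lift of order 3 in $L$. These lifts are all conjugate, and lifts of disjoint 3-cycles commute.

Let $x$ be such a lift, and let $P$ be its spectral projection for $e^{2\pi i/3}$. Since $x$ is conjugate to $x^{-1}$, we have $\mathrm{tr}P\le1/2$ and $\|x-I\|_2^2=6\,\mathrm{tr}P$. The projections $P$ and $P^U$ commute with probability $1-o(1)$. By Lemma 2.2, $\|x-I\|_2\to0$.

In the double cover, $-I$ is a product of a bounded number of such lifts, since those lying above $\mathcal A_5$ generate $SL_2(\mathbb F_5)$. Hence $L\simeq\mathcal A_n$ for large $N$.

For $J\subset[n]$, let $P_J$ be the projection onto the vectors fixed by $\mathrm{Alt}(J)$. If $J=J_1\sqcup J_2$ has $m\ge6$ elements, then $P_J\le P_{J_1}P_{J_2}$, and we claim that
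$$\mathrm{tr}(P_{J_1}P_{J_2}-P_J)\le\frac4{m-1}.\tag{3.1}$$
Indeed, decompose $\mathbb C^N$ under $\mathrm{Alt}(J)$. Each nontrivial irreducible component has dimension at least $m-1$, and it embeds in an irreducible representation of $\mathrm{Sym}(J)$. In the latter, the vectors fixed by $\mathrm{Alt}(J_1)\times\mathrm{Alt}(J_2)$ split according to at most four linear characters of $\mathrm{Sym}(J_1)\times\mathrm{Sym}(J_2)$. Each has multiplicity at most one by Pieri's rule. This proves (3.1).

Write $f(m)=\mathrm{tr}P_J$ for $|J|=m$. We have $f(n)=0$, and $f(m)\to1$ for each fixed $m$ because $\|x-I\|_2\to0$. So the least $m$ with $f(m)\le1/2$ tends to infinity. For this $m$, (3.1) with $|J_2|=1$ gives $f(m)\to1/2$.

Take $|J|=m$. Then $P_J^U=P_{J'}$ for some set $J'$ of the same size. By (3.1), $P_J$ and $P_{J'}$ are within $2/\sqrt{m-1}$ in $\|\cdot\|_2$ of the commuting projections $P_{J\cap J'}P_{J\setminus J'}$ and $P_{J\cap J'}P_{J'\setminus J}$. This contradicts Lemma 2.2. ∎

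### 3.3. A lemma on $SL_2(\mathbb F_q)$

Consider a unitary representation of $SL_2(\mathbb F_q)$ on $\mathbb C^N$, where $q$ is a power of a prime $p$. Let $T$ be the diagonal subgroup, and let $X^+,X^-$ be the upper and lower unipotent subgroups. A *parametrization* of $X^\pm$ is an isomorphism $x:\mathbb F_q\to X^\pm$ obtained from the standard one by a substitution $t\mapsto c\,t^{p^i}$, with $c\ne0$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and let $\Gamma$ be the group of characters of $\mathbb F_q^\times$. For a parametrization $x$, define the matrices
$$P_s=\frac1q\sum_{t\in\mathbb F_q}\overline{\psi(st)}\,x(t),\qquad x[\chi]=P_0+\sum_{s\ne0}\chi(s)P_s\quad(\chi\in\Gamma).\tag{3.2}$$
The $P_s$ are orthogonal projections with sum $I$. Hence $\chi\mapsto x[\chi]$ is a unitary representation of $\Gamma$. For example, for the action on the projective line and $\chi\neq1$, the matrix $x[\chi]$ is the Paley-type matrix $q^{-1/2}\bar\chi(i-j)$, up to a phase and a term of rank two.

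**Lemma 3.3 (Existence of flat vectors).** *There are absolute constants $c_0>0$ and $q_0$ with the following property. For $q\ge q_0$, every representation, and all parametrizations $x$ of $X^+$ and $y$ of $X^-$,*
$$\frac1{|\Gamma|}\sum_{\chi\in\Gamma}\kappa\big(x[\chi],y[\chi]\big)\ge c_0.$$

*Proof.* The quantity $N\kappa$ is superadditive under direct sums, and $\kappa=1$ for the trivial representation. So we may assume that the representation is irreducible and nontrivial. The character table of $SL_2(\mathbb F_q)$ gives three facts: $N\ge(q-1)/2$, the fixed spaces of $X^+$ and $X^-$ have dimension at most 2, and each eigenspace $E_\mu$ of $T$ has dimension at most 4.

**1. Commutators preserve the eigenspaces of $T$.** Call a character $\mu$ of $T$ *exceptional* if it occurs in the fixed space of $X^+$ or of $X^-$. There are at most four such characters.

There is a homomorphism $m:T\to\mathbb F_q^\times$ such that $x(t)^h=x(m(h)t)$ for $h\in T$. Hence $P_s^h=P_{s/m(h)}$. If $\mu$ is not exceptional, then $P_0E_\mu=0$, and so
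$$x[\alpha]E_\mu\subset E_{\mu\cdot(\alpha\circ m)}\qquad(\alpha\in\Gamma).$$
The same holds for $y$ with another homomorphism. Consequently, for given $\alpha,\beta\in\Gamma$, the commutator
$$C(\alpha,\beta)=x[\alpha]^{-1}y[\beta]^{-1}x[\alpha]\,y[\beta]$$
preserves $E_\mu$ for all but at most 16 characters $\mu$.

**2. The coloring.** Let $\Lambda=\{-k_0,\dots,k_0\}^2$ and $\epsilon=1/(4k_0)$. Partition the unit sphere of each $E_\mu$ into at most $r$ cells of diameter at most $\epsilon$, where $r$ is an absolute constant. Let $n$ be given by the Hales–Jewett theorem for $\Lambda$ and $r$.

Take $\chi_1,\dots,\chi_n$ independent and uniform in $\Gamma$. For $v=((i_l,j_l))_{l\le n}\in\Lambda^n$, put
$$\alpha_v=\prod_l\chi_l^{i_l},\qquad\beta_v=\prod_l\chi_l^{j_l}.$$
Fix an orthonormal basis of eigenvectors of $T$. By step 1, all but at most $64|\Lambda|^n$ basis vectors $\xi$ lie in an eigenspace preserved by every $C(\alpha_v,\beta_v)$. For such a $\xi$, color $v$ by the cell containing $C(\alpha_v,\beta_v)\xi$, and choose a monochromatic line $\ell$.

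**3. A monochromatic line gives a flat vector.** Along $\ell$ we have
$$(\alpha_v,\beta_v)=(\alpha_\ell\chi_\ell^i,\ \beta_\ell\chi_\ell^j),\qquad(i,j)\in\Lambda.$$
Here $\chi_\ell$ is the product of the $\chi_l$ over the variable coordinates, and $\alpha_\ell,\beta_\ell$ come from the fixed coordinates. Write $C_{ij}$ for the corresponding commutator, and set
$$\xi_{ij}=x[\alpha_\ell\chi_\ell^i]\,y[\beta_\ell\chi_\ell^j]\,\xi=y[\beta_\ell\chi_\ell^j]\,x[\alpha_\ell\chi_\ell^i]\,C_{ij}\xi.$$
Let $a=x[\chi_\ell]$ and $b=y[\chi_\ell]$. The first expression gives $a\xi_{ij}=\xi_{i+1,j}$. The second gives
$$\|b\xi_{ij}-\xi_{i,j+1}\|=\|C_{ij}\xi-C_{i,j+1}\xi\|\le\epsilon.$$
A balanced word describes a closed walk in $\Lambda$ starting at the origin. It therefore moves $\xi_{00}$ by at most $2k_0\epsilon=1/2$. So $\xi_{00}$ is flat for $(a,b)$.

**4. Averaging.** For a given line, the map $\xi\mapsto\xi_{00}$ is unitary. The basis vectors assigned to this line thus give an orthonormal family of flat vectors. Summing over all lines,
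$$\sum_\ell\kappa\big(x[\chi_\ell],y[\chi_\ell]\big)\ge1-64|\Lambda|^n/N\ge1/2$$
for large $q$. There are fewer than $(|\Lambda|+1)^n$ lines, and each $\chi_\ell$ is uniform in $\Gamma$. Taking expectations proves the lemma. ∎

### 3.4. Groups of Lie type

Let $L$ be quasisimple of Lie type over $\mathbb F_q$, and not a Suzuki or Ree group. We assume that its fixed space in $\mathbb C^N$ has dimension at most one, and that $|L|\to\infty$.

Then $L$ is a central quotient of the group $\mathbf L^F$ of rational points of a simply connected simple algebraic group. The highest root and its negative give a homomorphism $SL_2(\mathbb F_q)\to L$. Let $x(t)$ be the image of the standard parametrization of $X^+$. For $t\ne0$ these are long root elements, and they are not central.

**Lemma 3.4 (Fixed field).** *If $q$ is fixed, then $x(1)$ and $x(1)^g$ generate a group whose order is bounded independently of $N$ and of $g\in G$.*

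*Proof.* The rank tends to infinity. So $L$ is a finite classical group, and its automorphisms preserve the set of long root elements. We work in $\mathbf L^F$, whose action on the natural module has a kernel of order at most 2.

For a long root element $y$, the operator $y-1$ has rank at most 2 on the natural module. For two such elements, the sum of the images has dimension at most 4, and the common fixed space has codimension at most 4. Choose a subspace of dimension at most 8 that contains both images and spans the module together with the common fixed space. It is invariant, and an element of the generated group that is trivial on it is trivial on the whole module. The order is therefore at most $2\,|GL_8(\mathbb F_{q^2})|$. ∎

**Proposition 3.5 (Large fields).** *If $q\to\infty$, there are characters $\chi\in\Gamma$ such that $a=x[\chi]$ satisfies*
$$\liminf\,\mathbb E\,\kappa(a,a^U)>0,\qquad\mathrm{tr}\,a^j\to0\quad\text{for all }j\ne0.$$
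*If $L\subset\mathcal S_N$, we can also require that $\|\Delta(a^j)\|_2\to0$ for all $j\ne0$.*

*Proof.* **1. Two random root subgroups are opposite.** Let $P$ be the parabolic subgroup of $\mathbf L^F$ that normalizes $X^+$. It acts on $X^+$ by scalar multiplications. Let $R$ be its unipotent radical and $M$ a Levi factor. A representative $w_0$ of the longest element of the Weyl group sends $X^+$ to $X^-$, and $P$ to the opposite parabolic subgroup. So $|Pw_0P|=|R|^2|M|$.

For a connected reductive group $\mathbf H$, the order formula reads
$$|\mathbf H^F|=q^{\dim\mathbf H}\prod_i(1-\omega_iq^{-e_i}),\qquad|\omega_i|=1,$$
where the $e_i$ are the degrees of the basic invariants of the Weyl group. The Levi factor has at most three simple factors and a center of dimension at most two. So for it, as for $\mathbf L$, each degree occurs a bounded number of times. It follows that $Pw_0P$ has density $1-O(1/q)$, uniformly in the rank.

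Omitting the exceptional graph automorphisms of types $B_2,G_2,F_4$ leaves a subgroup of index at most two in $\mathrm{Aut}(L)$. Each coset of the inner automorphisms in this subgroup contains an automorphism $\theta$ with $\theta(x(t))=x(ct^{p^i})$. Conditionally on this coset, $U$ acts as $\theta$ followed by conjugation by a uniform element $h$ of $L$.

Suppose that $h=uw_0u'$ with $u,u'\in P$. Then conjugation by $u^{-1}$ turns $t\mapsto x(t)$ and $t\mapsto x(t)^U$ into parametrizations of $X^+$ and $X^-$. Thus Lemma 3.3 applies with probability at least $1/2-o(1)$. For uniform $\chi$ and large $N$ we get
$$\mathbb E_\chi\,\mathbb E\,\kappa\big(x[\chi],x[\chi]^U\big)\ge c_0/3.\tag{3.3}$$

**2. Choice of the character.** For a state $\varphi$, put $\eta_\varphi=q^{-1}\sum_t|\varphi(x(t))|$. The numbers $\varphi(P_s)$ are nonnegative, sum to one, and are at most $\eta_\varphi$. Orthogonality of characters gives $\mathbb E_\chi|\varphi(x[\chi])|^2\le4\eta_\varphi$. Since $\chi\mapsto\chi^j$ is at most $j$-to-one,
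$$\mathbb E_\chi\sum_{j\ge1}2^{-j}\,|\varphi(x[\chi]^j)|^2\le8\eta_\varphi.\tag{3.4}$$

For $\varphi=\mathrm{tr}$, Gluck's bound gives $\eta_{\rm tr}\to0$. If $L\subset\mathcal S_N$, take instead $\varphi(A)=A(i,i)$ and average (3.4) over $i$. The entries of $x(t)$ are nonnegative, so the average of $\eta_\varphi$ is $\eta_{\rm tr}$. This gives (3.4) with $\|\Delta(x[\chi]^j)\|_2^2$ on the left and $8\eta_{\rm tr}$ on the right.

In either case, the sum over $j$ is at most $\sqrt{\eta_{\rm tr}}$ for all but a vanishing proportion of the characters. Since $\kappa\le1$, (3.3) shows that one of these characters satisfies $\mathbb E\,\kappa(x[\chi],x[\chi]^U)\ge c_0/4$. ∎

**Corollary 3.6.** *If $L$ is moreover irreducible, then (S) fails.*

*Proof.* We may assume that $q$ is fixed or tends to infinity. In the second case, Proposition 3.5 and Lemma 2.4 apply.

Let $q$ be fixed. The element $x(1)$ has order $p$. By Gluck's bound its largest eigenspace has dimension at most $39N/40$. So the projection $P$ onto its second largest eigenspace has normalized trace in $[1/(40p),1/2]$. By Lemma 3.4, each matrix $P+P^g$ is the image of one of finitely many elements of group algebras of finite groups. All these matrices are therefore annihilated by one nonzero polynomial, and Lemma 2.2 applies. ∎

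### 3.5. Suzuki and Ree groups

The bounds of Landazuri and Seitz [LS] show that a nontrivial representation of ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, for large $q$, has dimension
$$N\ge q^{3/2}/2.\tag{3.5}$$
We also use a uniform signed permutation matrix $S$. Since signed permutations act irreducibly, every matrix $M$ satisfies
$$\mathbb E\,\mathrm{tr}(MSM^*S^*)=|\mathrm{tr}M|^2,\qquad\mathbb E\,|\mathrm{tr}(SM)|^2=\|M\|_2^2/N^2.\tag{3.6}$$

**Proposition 3.7.** *If $G$ is of Suzuki–Ree type, with a fixed family, then there are $k$ and $c>0$ such that $\delta_k(G)\ge cN^{-2/3}$ for large $N$.*

*Proof.* Let $L$ be the irreducible normal subgroup. Let $B$ be its standard Borel subgroup and $R$ the unipotent radical of $B$. The center of $R$ has order $q$. Let $L_0$ be the subgroup defined over the prime field, whose order $m$ is a constant. It contains a nontrivial element $z$ of $Z(R)$ and a representative $w_0$ of the longest element of the Weyl group.

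Every automorphism of $L$ is a field automorphism followed by an inner one, and field automorphisms fix $z$. So $z^U$ has the law of $z^h$, with $h$ uniform in $L$. With probability $1-o(1)$ we have $h\in Rw_0B$. Conditionally on this event, $h=uw_0b$ with $u\in R$ and $b$ uniform in $B$. We have $z^b=z$ with probability at least $1/q$, and then $zz^h=(zz^{w_0})^u$. By (3.5),
$$\mathbb P\big((zz^U)^m=I\big)\ge(1-o(1))/q\ge c'N^{-2/3}.$$

Put $A=z-(\mathrm{tr}\,z)I$ and $W=(AA^U)^m$. Gluck's bound gives $\mathrm{tr}\,z\to0$. Hence $\mathrm{tr}\,W=1+o(1)$ on the event above, and $\mathbb E|\mathrm{tr}\,W|^2\ge\frac12c'N^{-2/3}$ for large $N$.

By (3.6), this expectation equals $\mathbb E\,\mathrm{tr}(WSW^*S^*)$. For fixed $S$ and after a cyclic rotation, $WSW^*S^*$ is a word (1.1) with $k=2m$. All its letters have trace zero except $S$ and $A^*S^*A$, whose normalized traces are $O(1/N)$ in mean absolute value by (3.6). Centering these two letters gives
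$$\mathbb E|\mathrm{tr}\,W|^2\le C_m\big(\delta_{2m}(G)+1/N\big).$$
Comparing the two bounds proves the proposition. ∎

## Chapter 4. Proof of the Theorems on Free Independence

### 4.1. The direct implication

The following estimate is essentially known.

**Lemma 4.1.** *If $G$ is classical of codimension $r\le N/2$, then $\delta_k(G)\le C_k(r+1)/N$.*

*Proof.* First let $G$ be the orthogonal or the symplectic group. The Weingarten formula [CS] writes $\mathbb E\,\mathrm{Tr}\,W(U)$ as a sum of a bounded number of terms, with coefficients $O(N^{-k})$. Each term is a product of unnormalized traces in which each of the $2k$ matrices occurs once, possibly transposed with respect to the invariant form. The matrices have trace zero, so a nonzero term contains at most $k$ traces. Hence $\mathbb E\,\mathrm{Tr}\,W(U)=O(1)$. The special orthogonal group has the same moments as the orthogonal group when $2k<N$.

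The bound passes to any larger group. Indeed, we may multiply $U$ by an independent Haar element of the smaller group and condition on $U$. For general $r$, compressing the matrices to the invariant subspace and centering them changes $\mathrm{tr}\,W$ by $O(r/N)$. ∎

With Lemma 2.1, this proves (d) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Leftrightarrow$ (a) in Theorem 1.2.

### 4.2. Proof of the converse in Theorem 1.2

Assume (S).

**1. Reduction to an irreducible group.** Suppose that along a subsequence all irreducible components of $\mathbb C^N$ have dimension at most $(1-c)N$. Adding components one at a time, and taking a complement if necessary, we obtain an invariant projection $P$ with $\mathrm{tr}P\in[c/2,1/2]$. Since $P^U=P$, this contradicts Lemma 2.2.

So there is an irreducible component of codimension $o(N)$. We restrict $G$ to it and adjoin the scalars $\mathbb T$. The subgroup $L$ found below is perfect, so it was already contained in the restriction before the scalars were adjoined.

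**2. For large $N$, every closed normal subgroup $K$ is scalar or irreducible.** By Clifford's theorem, the algebra spanned by $K$ and its commutant are isomorphic to $M_d(\mathbb C)^{\oplus s}$ and $M_m(\mathbb C)^{\oplus s}$, with $N=sdm$. In each algebra the minimal projections have equal traces.

If $K$ is neither scalar nor irreducible, both algebras are nontrivial. They then contain projections $P$ and $Q$, respectively, with normalized traces in $[1/3,1/2]$. The commutant is invariant under $G$, so $P$ commutes with $Q^U$. By Lemma 2.2 this happens for only finitely many $N$.

It remains to show that every subsequence has a further subsequence along which $G$ is classical or of Suzuki–Ree type. We may therefore assume that the same case below occurs for all $N$.

If $G/\mathbb T$ is infinite, let $K=G^0$. Otherwise let $K$ be the preimage of a minimal normal subgroup of $G/\mathbb T$. In both cases $K$ is irreducible.

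**3. $K/\mathbb T$ is not a finite abelian group.** Otherwise it is an elementary abelian $p$-group, of order at least $N^2$. The group commutator $[x,y]$ defines a bicharacter of $K/\mathbb T$ with values in the $p$-th roots of unity. It is nondegenerate by Schur's lemma. So each nonscalar $x\in K$ is conjugate to $e^{2\pi i/p}x$, and $x^p$ is scalar. Thus $x$ has $p$ equally spaced eigenvalues of equal multiplicities.

Fix such an $x$. For $y$ uniform in $K/\mathbb T$, the scalar $[x,y^U]$ is a uniform $p$-th root of unity. Hence for each fixed $\epsilon\in(0,1)$ there is a nonscalar $y\in K$ such that
$$\mathbb P\big(|[x,y^U]-1|\le\epsilon\big)\ge\epsilon/(2\pi)-N^{-2}.$$

If $p$ is fixed, choose $\epsilon$ so small that $x$ and $y^U$ commute on this event. Their spectral projections contradict Lemma 2.2.

If $p\to\infty$, take $\epsilon=1/(2k_0^2)$. Every balanced word in $x,y^U$ equals $[x,y^U]^j$ for some $|j|\le k_0^2$. So $\kappa(x,y^U)=1$ on this event, which contradicts Lemma 2.4.

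**4. There is only one simple factor.** We now have $K=\mathbb T L_1\cdots L_s$, where the $L_i$ commute with each other. They are either finite quasisimple groups or compact connected groups with simple Lie algebra. The group $G$ permutes them transitively, because the product over any orbit is irreducible by step 2.

The center of the algebra spanned by $L_1$ commutes with $K$, so it is scalar. This algebra is therefore a full matrix algebra of size at least two. It contains a projection $P$ with $\mathrm{tr}P\in[1/3,1/2]$. With probability $1-1/s$ we have $L_1^U\ne L_1$, and then $P$ commutes with $P^U$. Lemma 2.2 gives $s=1$ for large $N$.

**5. Conclusion.** The group $L=L_1$ is normal and irreducible. If it is connected, then $G$ is classical by Proposition 3.1. If it is finite, its order tends to infinity. By the classification of finite simple groups, it is then of alternating type or of Lie type. Proposition 3.2 and Corollary 3.6 leave only the Suzuki and Ree groups, whose Schur multipliers are trivial for large $q$. ∎

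### 4.3. Proof of Theorem 1.1 and Corollary 1.3

*Proof of Theorem 1.1.* Lemma 4.1 gives (2) $\Rightarrow$ (1). Assume (1). Theorem 1.2 provides an invariant subspace $E$ of codimension $r=o(N)$ on which $G$ is classical or of Suzuki–Ree type.

Let $P$ be the projection onto $E^\perp$. The choice $A_1=B_1=P-\frac rNI$ gives
$$\delta_1(G)\ge\frac rN\Big(1-\frac rN\Big),$$
so $r=O(N\varepsilon_N)$. Extending matrices by zero shows that $\delta_k(G|_E)=o(N^{-2/3})$ for every $k$. Proposition 3.7 then excludes the Suzuki–Ree type for large $N$. ∎

*Proof of Corollary 1.3.* Otherwise, for every $j$ there is an irreducible group of dimension at least $j$, neither classical nor of Suzuki–Ree type, for which the first $j$ moments are within $1/j$ of the free ones for all Hermitian contractions. This sequence satisfies (S), which contradicts Theorem 1.2. ∎

## Chapter 5. Proof of the Theorems on Traffic Independence

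### 5.1. Presentation of the method

In this chapter $G\subset\mathcal S_N$, and $V$ is uniform on $\mathcal S_N$. Call a bounded family *tame* if $\tau[T]$ is bounded in $N$ for each test graph $T$. Theorems 1.4 and 1.5 both reduce to the following property.

**(T)** For every word (1.1) whose families $(A_i)$ and $(B_i)$ are tame, $\mathbb E\,\mathrm{tr}\,W(U)-\mathbb E\,\mathrm{tr}\,W(V)\to0$.

Call a matrix *monomial* if it has at most one nonzero entry in each row and column. For monomial contractions we have $|\tau[T]|\le1$, since the label of one vertex determines all the others. So (T) holds uniformly over monomial contractions, and hence also for random ones independent of $U$ and $V$.

**Proposition 5.1.** *Assume (T). For large $N$, the group $G$ has an orbit of size $N-o(N)$ on which it induces either the alternating group, the symmetric group, or an almost simple group whose socle is a Suzuki or Ree group.*

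### 5.2. Two lemmas

**Lemma 5.2.** *Assume (T). Fix $k$ and $c>0$. If every letter of the word (1.1) is a permutation that moves at least $cN$ points, then $\mathbb P(W(U)=I)\to0$.*

*Proof.* Follow a point under $W(V)$, revealing the values of $V$ and $V^{-1}$ only when they are needed. Each newly revealed value is uniform among all but $O(k)$ points. With conditional probability at least $c-o(1)$, the next letter moves it to a point not encountered before. Therefore
$$\limsup\,\mathbb E\,\mathrm{tr}\,W(V)\le1-c^{2k}.$$
Composing $V$ with a transposition changes $\mathrm{tr}\,W(V)$ by $O(1/N)$. Maurey's inequality [Mau] then gives $\mathrm{Var}(\mathrm{tr}\,W(V))=O(1/N)$.

By (3.6), $|\mathrm{tr}\,W|^2$ is an average of traces of words with monomial letters. So (T) transfers the first two moments of $\mathrm{tr}\,W$ from $V$ to $U$. Chebyshev's inequality concludes. ∎

**Lemma 5.3.** *If $L\subset\mathcal S_N$ is a transitive normal subgroup of $G$ as in Proposition 3.5, then (T) fails.*

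*Proof.* Let $a=x[\chi]$ be given by Proposition 3.5. We first check that any finite family of powers of $a$ is tame.

These matrices are block diagonal along the orbits of $X^+$, so it suffices to bound $\tau[T]$ on one orbit. There they commute with the transitive group $X^+$, and all their row and column sums equal one. By transitivity, a graph sum in which the label of one vertex is prescribed does not depend on that label. Hence, if deleting an edge splits $T$ into $T_1$ and $T_2$, then $\tau[T]=\tau[T_1]\tau[T_2]$. When $T$ has no such edge, the theorem of Mingo and Speicher [MS] bounds $|\tau[T]|$ by the product of the operator norms. So $|\tau[T]|\le1$ for all $T$.

By [ACDGM, Theorem 1.2], bounded independent permutation invariant families are asymptotically free over the diagonal. Conjugating the pair $(a,a^V)$ by one more uniform permutation puts it in this setting. So every alternating product of matrices $a^j-\Delta(a^j)$ and $(a^j-\Delta(a^j))^V$ has expected normalized trace $o(1)$. Since $\|\Delta(a^j)\|_2\to0$ for $j\ne0$, the pair $(a,a^V)$ converges to two free Haar unitaries.

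Under (T), the same holds for $(a,a^U)$. Lemma 2.4 then gives $\mathbb E\,\kappa(a,a^U)\to0$, contrary to Proposition 3.5. ∎

### 5.3. Proof of Proposition 5.1

**1. Reduction to a transitive group.** Let $D$ be the diagonal projection onto a union of orbits. Then $\mathrm{tr}(DD^U)=\mathrm{tr}D$, whereas $\mathbb E\,\mathrm{tr}(DD^V)=(\mathrm{tr}D)^2$. As in Section 4.2, it follows that there is an orbit $\Omega$ of size $N-r$ with $r=o(N)$.

Deleting the other points from the cycles of $V$ gives a uniform permutation of $\Omega$. Extended by the identity, it differs from $V$ at no more than $2r$ points. This changes $\mathrm{tr}\,W$ by $O(r/N)$, so (T) passes to the action on $\Omega$. We may thus assume that $G$ is transitive. As before, we extract subsequences freely.

**2. $G$ is primitive.** Let $x$ be a permutation without fixed points and let $D$ be a diagonal projection. Property (T) gives, uniformly in $x$ and $D$,
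$$\mathbb E\,\mathrm{tr}(xD^Ux^{-1}D^U)=(\mathrm{tr}D)^2+o(1).\tag{5.1}$$
Suppose that $G$ preserves a partition into $s\ge2$ blocks of size at least two. Choose $x$ preserving each block, and let $D$ project onto the union of $\lfloor s/2\rfloor$ blocks. The left side of (5.1) is then $\mathrm{tr}D\in[1/3,1/2]$, which is impossible.

**3. $G$ is almost simple.** Every nontrivial normal subgroup of $G$ is transitive. By Burnside's lemma, a group without a common fixed point contains an element that moves at least half of the points.

Let $L$ be a minimal normal subgroup. If its centralizer in $G$ is nontrivial, choose such elements $x$ in $L$ and $y$ in the centralizer. Then $xy^Ux^{-1}(y^{-1})^U=I$, contrary to Lemma 5.2.

So $L$ has trivial centralizer, and it is a product of $s$ nonabelian simple groups permuted transitively by $G$. The first factor is normal in the transitive group $L$, so it has no common fixed point. Choose $x$ in this factor moving at least half of the points. It commutes with $x^U$ with probability at least $1-1/s$. Lemma 5.2 gives $s=1$.

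**4. Socle of Lie type.** Suppose that $L$ is of Lie type and is not a Suzuki or Ree group. The case $q\to\infty$ is excluded by Lemma 5.3.

If $q$ is fixed, Gluck's bound shows that $x=x(1)$ moves at least $N/20-1$ points. By Lemma 3.4, there is a fixed $m$ such that $(xx^U)^m=I$ always. This contradicts Lemma 5.2.

**5. Alternating socle.** Suppose that $L\simeq\mathcal A_n$. Then $n\to\infty$, and $G\simeq\mathcal A_n$ or $\mathcal S_n$. Let $M$ be a point stabilizer, which is a maximal subgroup of $G$.

Assume first that $M$ is transitive on $[n]$. If it is primitive, it contains no 3-cycle, by Jordan's theorem. If it is imprimitive, each of its 3-cycles lies inside one block, so it contains at most a quarter of all 3-cycles. In both cases a 3-cycle $x$ moves at least $3N/4$ points of $G/M$. It commutes with $x^U$ with probability $1-o(1)$, contrary to Lemma 5.2.

Hence $M$ is intransitive on $[n]$, and $G$ acts on the $k$-subsets of $[n]$ for some $k\le n/2$. Suppose that $k\ge2$. Hall's marriage theorem, applied to a regular bipartite graph, gives a permutation $x$ of the $k$-subsets such that $|J\cap x(J)|=k-1$ for all $J$.

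Keep each point of $[n]$ independently with probability $2^{-1/k}$. Let $D$ project onto the $k$-subsets all of whose points are kept. The law of $D$ is invariant under $G$, so
$$\mathbb E\,\mathrm{tr}(xD^Ux^{-1}D^U)=2^{-1-1/k}.$$
For independent uniform $k$-subsets $J,J'$, the inequality $2^t\le1+t$ on $[0,1]$ gives
$$\mathbb E(\mathrm{tr}D)^2=\tfrac14\,\mathbb E\,2^{|J\cap J'|/k}\le\tfrac14(1+k/n).$$
For $k\ge3$, the difference of these two quantities is at least $2^{-4/3}-3/8>1/50$. For $k=2$ and $n\ge8$, it is at least $2^{-3/2}-5/16>1/50$. This contradicts (5.1). Therefore $k=1$, and $G$ is $\mathcal A_N$ or $\mathcal S_N$. ∎

### 5.4. Proof of Theorems 1.4 and 1.5

*Proof of Theorem 1.5.* If $d_k(G)\to0$ for all $k$, then (T) holds and Proposition 5.1 applies. Conversely, let $G$ be alternating of codimension $r$. Use the coupling of step 1 above, with one transposition to correct the parity. It makes $U$ and $V$ differ at no more than $2r+2$ points. Hence $d_k(G)\le C_k(r+1)/N$. ∎

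*Proof of Theorem 1.4.* The group $\mathcal A_N$ is $(N-2)$-transitive. So under (c), each joint traffic moment of $(\mathbf A,\mathbf B^U)$ eventually equals that of $(\mathbf A,\mathbf B^V)$. Male's theorem [Ma, Theorem 1.8] applies to the latter pair: its factorization hypothesis holds because the traces of test graphs in each family are deterministic. Thus (c) $\Rightarrow$ (b) $\Rightarrow$ (a).

Assume (a). We first prove (T). Given two tame families, it suffices to treat a subsequence along which both converge in traffic distribution. We fill in each missing size $N$ by a direct sum of copies of a member of the subsequence, whose size tends to infinity and is $o(N)$, and we pad with zeros. This does not change the limits, since test graphs are connected.

For any sequence of permutations $v$, the family $\mathbf B^v$ has the same traffic distribution as $\mathbf B$. By (a), $\mathbb E\,\mathrm{tr}\,W(Uv)-\mathbb E\,\mathrm{tr}\,W(U)\to0$ uniformly in $v$. Averaging over $v$ gives (T).

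By Proposition 5.1, it remains to exclude a Suzuki or Ree socle along a subsequence. We restrict to the large orbit, since the matrices below can be extended by zero. By (3.5),
$$|G|\le q^{27}\le N^{19}$$
for large $N$.

Let $A$ be a real Wigner matrix with entries $\pm N^{-1/2}$, and let $B=\mathrm{diag}(\sqrt N A(1,j))_j$. The traces of test graphs in $A$ converge in probability [Ma, Section 3.1]. Also $\mathrm{tr}B\to0$ in probability, and $\|A\|\le3$ with probability tending to one. We can therefore fix realizations such that $A$ and $B$ are bounded and each converges in traffic distribution.

Now consider
$$Z(g)=\frac1N\sum_i\Big(\sum_j(AB^g)(i,j)\Big)^{42}.$$
This is the normalized trace of a test graph in $(A,B^g)$, namely a tree with 42 branches of length two. It is nonnegative for every $g$. For $g=I$, the first row of $AB$ has sum $\sqrt N$, so $Z(I)\ge N^{20}$. Hence
$$\mathbb E\,Z(U)\ge N^{20}/|G|\ge N,$$
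which contradicts the convergence in (a).

So $G$ is alternating of codimension $o(N)$ for large $N$. If it is transitive, this is (c). ∎
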